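# Pandora's Problem with Deadlines: An Efficient Approximation Scheme, and No FPTAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known guarantee for Pandora's problem with deadlines is 1/2. We compute a $(1-\varepsilon)$-approximation to the optimal fully adaptive policy in time $f(\varepsilon)\cdot\mathrm{poly}(\text{input})$. This holds under each of the three standard commitment rules, and also when opened boxes lose value arbitrarily until their deadlines. Under the two deferred rules there is no FPTAS. We deduce this by proving that adaptive ProbeMax, whose hardness was open, is strongly NP-hard. If deadlines are replaced by arbitrary sets of permitted rounds, there is no PTAS.

## 1. Introduction

There are $n$ boxes. Box $i$ has a cost $c_i\ge0$, a deadline $d_i\in[n]$, and an independent random value $v_i\ge 0$. In round $t=1,2,\dots$ a policy may pay for and open one unopened box with $d_i\ge t$. It eventually stops and accepts at most one opened box. Its utility is the expected payoff minus the expected total cost.

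Qin, Zhang, Zhang and Zhu [QZZZ] distinguish three commitment rules. A box can be accepted

- only in the round in which it is opened (*immediate*),
- until its deadline (*deferred to the deadline*, the original model of [BEFF]), or
- at any later time (*deferred until stopping*).

We work with two models that together contain all three.

**Model P (perishable).** Opening box $i$ reveals a random profile $\varphi_i(0)\ge\dots\ge\varphi_i(n)\ge0$, with $v_i=\varphi_i(0)$. Accepting the box $\lambda$ rounds later pays $\varphi_i(\lambda)$, and acceptance is allowed through round $d_i$. Constant profiles give commitment deferred to the deadline. Profiles $(v_i,0,\dots,0)$ give immediate commitment.

**Model R (recall).** An opened box can be accepted at any time and pays $v_i$.

Distributions are finite and given explicitly, and all data are rational. OPT is the utility of the best fully adaptive policy in the model under consideration.

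### Previous results

Without deadlines, Weitzman's index rule is optimal [W]. Berger, Ezra, Feldman and Fusco [BEFF] introduced deadlines and obtained a ratio of about 0.158. Amanatidis et al. [A+] improved it to $1/4-\varepsilon$, and [QZZZ] to $1/2$. Later work [NK] obtains $1/2$ when boxes disappear at random. For decaying values without deadlines, [A+] obtain 0.7258; they also allow processing times, which we do not.

Qin et al. show that policies with a fixed opening order cannot guarantee more than 0.778. They ask whether deferred commitment allows a ratio above $1/2$, and whether efficient fully adaptive algorithms can beat fixed-order ones.

Approximation schemes were known for special cases without box-specific deadlines. The main ones are Pandora's problem with immediate commitment and *ProbeMax*, the case of zero costs, recall and one common deadline. Fu, Li and Xu [FLX] gave PTASs for both, and Segev and Singla [SS] gave EPTASs. The general framework of [FLX] needs a state that takes boundedly many values and never decreases. Expiring offers violate both conditions.

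Immediate commitment is NP-hard [ASZ], as is non-adaptive ProbeMax. For adaptive ProbeMax, [FLX] write that "it is not even known whether it is intractable to obtain the optimal policy".

### New results

**Theorem 1.** In each of models P and R, an algorithm running in time $f(\varepsilon)\cdot\mathrm{poly}(\text{input length})$ outputs a possibly randomized policy of utility at least $(1-\varepsilon)\mathrm{OPT}$. It also estimates OPT within a factor $1\pm\varepsilon$.

This answers both questions of [QZZZ] affirmatively. The function $f$ is very large, and we do not optimize it.

**Theorem 2.** Computing OPT for adaptive ProbeMax is strongly NP-hard, even when all boxes but one may be opened. Hence, under either deferred rule, Pandora's problem with deadlines has no FPTAS for the value unless P = NP, and none for the policy unless RP = NP.

**Theorem 3.** Suppose each box has an arbitrary set of rounds in which it may be opened, and idling is allowed. Then OPT has no PTAS unless P = NP, even with zero costs and recall.

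Theorem 3 also rules out a PTAS for the general Pandora's Box Over Time problem of [A+], in which prohibitive costs can forbid rounds.

### Outline and credit

The proof of Theorem 1 has five steps.

1. An optimal policy needs to hold only one offer at a time (§2).
2. After a small change to the instance, it replaces that offer a bounded number of times (§3).
3. Offers fall into boundedly many types, uniformly over all states (§4).
4. A near-optimal policy is therefore certified by a bounded tree with one linear inequality per node (§5).
5. Such a tree can be filled with boxes while meeting every deadline (§6).

We use the amortization of Kleinberg, Waggoner and Weyl [KWW]. Step 1 is in the spirit of Hill's theorem on order selection [H]. Trees of blocks come from [BGK, FLX], and guessing continuation values to obtain an assignment problem comes from [SS]. Our certificate is a local form of the threshold–surplus argument [SC, QZZZ]. The rounding in Step 5 is the method of Bárány and Grinberg [BG].

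## 2. One offer suffices

### Normalization

A set of boxes is *feasible* if all its members can be opened by their deadlines. The feasible sets form a matroid.

Let $r_i$ be the least $r\ge0$ with $\mathbb E(v_i-r)^+\le c_i$. Put
$$y_i=\min(v_i,r_i),\qquad s_i(x)=\mathbb E(y_i-x)^+,\qquad s(S,x)=\sum_{i\in S}s_i(x).$$
We have $c_i\ge\mathbb E(v_i-y_i)$, with equality if $r_i>0$. Therefore
$$\mathbb E(v_i-x)^+-c_i\le s_i(x),\quad\text{with equality if }0<x\le r_i.\tag{1}$$

We use one fact from [QZZZ, proof of Theorem 1]. The solution $t^*$ of $\max_{S\text{ feasible}}s(S,t)=t$ is computable in polynomial time, and some immediate-commitment policy has utility at least $t^*$. If $t^*=0$, then $\mathbb Ev_i\le c_i$ for all $i$, and $\mathrm{OPT}=0$. Otherwise we scale so that $t^*=1$. Then $\mathrm{OPT}\ge1$ and
$$s(S,1)\le1\quad\text{for every feasible }S.\tag{2}$$
Deleting boxes or lowering values preserves (2).

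For a policy, let $I_{it}$ indicate that box $i$ is opened in round $t$. Let $A_{it}$ indicate that it is opened in round $t$ and eventually accepted. The *contribution* of $(i,t)$ is $\mathbb E[A_{it}\cdot\text{payoff}-I_{it}c_i]$. Since $I_{it}$ is independent of $v_i$ and $A_{it}\le I_{it}$,
$$\text{contribution}(i,t)\le\mathbb E[A_{it}y_i],\qquad \sum_{i,t}\mathbb E[A_{it}y_i]\le1+\sum_{i,t}\mathbb E[I_{it}]\,s_i(1)\le2.\tag{3}$$

### Offers

An *offer* $(v,m)$ is the right to stop with payoff $v$, either now or after at most $m$ further rounds. We call $m$ its *lifetime*. In model P, opening box $i$ in round $t$ is equivalent to receiving the offers
$$O(i,t)=\{(\varphi_i(\lambda),\lambda):0\le\lambda\le d_i-t,\ \varphi_i(\lambda)>0\}.$$
In model R, $O(i,t)=\{(v_i,\infty)\}$. Every policy starts with the *null offer*, which is $(0,n)$ in P and $(0,\infty)$ in R.

A *one-offer policy* holds a single offer. After each opening it either keeps that offer or *switches* to one of the new offers. It may not let its held offer expire.

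Let $V_k(X,v,m)$ be the best continuation utility of such a policy when the feasible set $X$ has been opened, $(v,m)$ is held, and at most $k\le\infty$ switches remain. It equals $v$ if $k=0$ or $m=0$. Otherwise it is the larger of $v$ and
$$\max_{i\notin X,\ d_i>|X|}\Big(-c_i+\mathbb E\max\Big\{V_k(X+i,v,m-1),\ \max_{o\in O(i,|X|+1)}V_{k-1}(X+i,o)\Big\}\Big).\tag{4}$$
Empty maxima are $-\infty$.

**Lemma 4.** If an unrestricted policy starts with a finite set $F$ of offers that includes the null offer, its optimal utility is $\max_{o\in F}V_\infty(\emptyset,o)$.

*Proof.* We show by backward induction on $|X|$ that the optimal continuation utility with live offers $F$ is $\max_{o\in F}V_\infty(X,o)$.

Stopping gives the largest value in $F$. By induction, opening $i$ gives $-c_i+\mathbb E\max\{u,N\}$, where
$$u=\max_{(v,m)\in F,\ m\ge1}V_\infty(X+i,v,m-1),\qquad N=\max_{o\in O(i,|X|+1)}V_\infty(X+i,o).$$
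The terms defining $u$ do not depend on the outcome of box $i$. So the maximum over $F$ can be moved outside the expectation, which gives (4) maximized over $F$. ∎

Write $Z_k(X,v,m)=V_k(X,v,m)-v$. By (3), $0\le Z_k\le2$. By induction in (4), $V_k$ is nondecreasing in $v$ and $m$, and nonincreasing in $X$ under inclusion.

Fix a state $(X,v,m)$ and $k\ge1$. Following the optimal actions in (4) without ever switching produces a sequence $i_1,\dots,i_L$ with $L\le m$, which we call the *plan*. Put
$$X_j=X\cup\{i_1,\dots,i_j\},\quad \zeta_j=Z_k(X_j,v,m-j),\quad N_j=\max_{o\in O(i_j,|X_j|)}V_{k-1}(X_j,o).$$
Then $\zeta_L=0$, $N_j\le v_{i_j}+2$, and
$$0\le\zeta_{j-1}-\zeta_j=\mathbb E(N_j-v-\zeta_j)^+-c_{i_j}.\tag{5}$$

## 3. Bounding the number of switches

Let $\varepsilon=1/\kappa$ for an integer $\kappa\ge2$, and put
$$Q=\kappa+1,\qquad C=(\kappa+2)Q,\qquad H=(\kappa+1)C,\qquad K=\kappa H.$$

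**Lemma 5.** In polynomial time we can compute a modified instance satisfying (2), and at most $\kappa+1$ *initial offers* with values in $\{0,\varepsilon,\dots,1\}$, such that:

(a) In the modified instance, $V_K(\emptyset,o)\ge\mathrm{OPT}-3\varepsilon$ for some initial offer $o$.

(b) Any policy for the modified instance that starts with one initial offer converts efficiently to a policy for the original instance, losing at most $5\varepsilon$.

(c) In model P, the modified instance has $\sum_{i\in S}\Pr[v_i>0]\le H$ for every feasible $S$.

*Proof.* For (a), it suffices to find a one-offer policy of utility at least $\mathrm{OPT}-\varepsilon$ that makes at most $H$ switches in expectation. Stopping it right after its $K$-th switch then loses at most $2H/K=2\varepsilon$.

**Model R.** Round all values below 4 down to multiples of $\varepsilon$, and use only the null offer. This loses at most $\varepsilon$, and (b) is clear.

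Take an optimal one-offer policy that does not switch on ties. Each switch raises the held value, so at most $4\kappa$ switches are made from values below 4.

If the policy opens $i$ while holding $v\ge4$, then (5) gives $\mathbb E(v_i-2)^+\ge c_i$. So either $r_i\ge2$, or $c_i=0$ and $y_i=v_i$. In both cases a switch to $i$ implies $y_i\ge2$, which has probability at most $s_i(1)$. By (2), the expected number of such switches is at most 1. The total is at most $4\kappa+1\le H$.

**Model P: construction.** For $u\in\{\varepsilon,2\varepsilon,\dots,1+\varepsilon\}$, let $T_u$ be the largest $T\in[n]$ for which some feasible set $S$, with all deadlines at least $T$, satisfies
$$\sum_{i\in S}\Pr[y_i\ge u]\ge C.$$
Put $T_u=0$ if there is no such $T$, and put $T_0=n$. The greedy algorithm computes these numbers and witnessing sets. By (2), $T_{1+\varepsilon}=0$. The initial offers are the pairs $(u,T_u)$ with $T_u\ge1$.

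Let $u_i$ be the least level $u$ with $T_u<d_i$. Delete box $i$ if $r_i<u_i$. Otherwise, replace its profile by the zero profile whenever $v_i<u_i$.

A surviving box is now nonzero with probability $\Pr[y_i\ge u_i]$. Boxes with $u_i=u$ have deadlines above $T_u$, so within a feasible set these probabilities sum to less than $C$. Summing over levels proves (c). It also shows that every one-offer policy makes at most $H$ switches in expectation.

**Proof of (a).** To *fake* an opening is to sample its outcome privately, spending neither a round nor the cost.

Start with all the initial offers and simulate an optimal policy for the original instance. Fake the deleted boxes. When a surviving box shows the zero profile, resample its original profile conditioned on $v_i<u_i$. If the simulated policy accepts a deleted or zeroed box $i$, take the initial offer of value $u_i-\varepsilon$ instead. That offer is still live because $T_{u_i-\varepsilon}\ge d_i$.

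A zeroed box would have paid less than $u_i$. By (3), a deleted box contributed at most $u_i$ times its probability of being accepted. So we lose at most $\varepsilon$. Lemma 4 now gives the required one-offer policy.

**Proof of (b).** Let the initial offer be $(u,T)$. The case $u=0$ is clear. Otherwise sort the witnessing set by deadline, so that its $j$-th box has deadline at least $\max(j,T)$. Cut it into consecutive groups of $Q$ boxes, and discard the first group and any incomplete last group. Choose one box uniformly from each remaining group, independently. Call these boxes the *reserve*. Then:

- each box is in the reserve with probability at most $\varepsilon$;
- the $j$-th reserve box has deadline at least $\max(jQ,T)$;
- some reserve box has $y_i\ge u$, except with probability at most $e^{-(C-2Q)/Q}=e^{-\kappa}\le\varepsilon$.

Also choose a uniform residue modulo $\kappa$. Simulate the given policy, but fake an opening if its box is in the reserve or its simulated round has the chosen residue. Skipping rounds only makes real openings earlier and real offers younger. If the simulation accepts a faked box, stop with nothing.

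The simulated run is independent of the reserve and the residue, and each pair $(i,t)$ is faked with probability at most $2\varepsilon$. By (3), faking loses at most $4\varepsilon$.

If the simulation accepts the initial offer, at most $T-\lfloor T/\kappa\rfloor$ real rounds have passed. We then open the reserve boxes with $r_i\ge u$ in order, and accept the first with $v_i\ge u$. The $j$-th reserve box is reached by round $T-\lfloor T/\kappa\rfloor+j$. This is at most $T$ if $j\le T/\kappa$, and at most $jQ$ otherwise, so its deadline is met.

By (1), each such opening earns, net of its cost, at least $u$ times its probability of success. So the reserve earns at least $u(1-\varepsilon)\ge u-\varepsilon$. ∎

Until the end of §6 we work in the modified instance.

## 4. Boundedly many types of offer

Put $\delta=\varepsilon/(10K)$. We construct grids for lifetimes and values. The grids do not depend on the state, which is what allows the algorithm to compute them.

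**Lemma 6 (lifetimes).** In model P we can compute a set $\Lambda\subseteq\{0,\dots,n\}$ of size $O(H/\delta)$, containing 0, such that for all states and all $k$,
$$Z_k(X,v,m)\le Z_k(X,v,m^\downarrow)+\delta.$$
Here $m^\downarrow$ is the largest element of $\Lambda$ that is at most $m$.

*Proof.* Give box $i$ the weight $w_i=3\Pr[v_i>0]+s_i(1)$. Every feasible set has weight at most $3H+1$. A box with $v_i=0$ makes no offer, so (5) and (1) give, for $i=i_j$,
$$\zeta_{j-1}-\zeta_j\le\mathbb Ey_i+2\Pr[v_i>0]\le w_i.$$

Consequently, removing boxes from a plan loses at most their total weight. To see this, work backwards along the plan. A removed step loses at most $\zeta_{j-1}-\zeta_j$. At a retained step the opened set is smaller than before, so $N_j$ does not decrease. The map $x\mapsto\mathbb E\max(x,N_j)$ is nondecreasing and 1-Lipschitz, so the loss does not grow at that step.

Let $\omega_1\ge\omega_2\ge\cdots$ be the weights in a greedy basis of the matroid, padded with zeros. By the standard property of the greedy basis, the $j$-th largest weight in any feasible set is at most $\omega_j$. Put $G(m)=\sum_{j\le m}\omega_j$. Let $\Lambda$ consist of 0 and each $m$ at which $\lfloor G(m)/\delta\rfloor$ increases.

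Keeping only the $m^\downarrow$ heaviest boxes of a plan loses at most $G(m)-G(m^\downarrow)<\delta$. ∎

We add the lifetimes of the initial offers to $\Lambda$, which preserves the lemma. In model R we put $\Lambda=\{\infty\}$.

Values need a separate argument. Because boxes have costs, a policy may typically hold a value far above OPT, so large values cannot simply be truncated.

**Lemma 7 (values).** We can compute a set $\Gamma$ of size $O(\delta^{-2})$, containing the values of the initial offers, such that for every value $v$ occurring in the instance and all $X,m,k$,
$$Z_k(X,v,m)\le Z_k(X,v^\uparrow,m)+6\delta.$$
Here $v^\uparrow$ is the least element of $\Gamma$ that is at least $v$.

*Proof.* Let $M=3+1/\delta$, and put all multiples of $\delta$ in $[0,M]$ into $\Gamma$. Since $V_k$ is nondecreasing in $v$, this handles $v\le M$.

For $x\ge1$, let $\Phi(x)$ be the maximum of $s(U,x)$ over all unions $U$ of $1/\delta$ feasible sets. It is computable by weighted bipartite matching. It is nonincreasing and lies in $[0,1/\delta]$. Group the instance's values above $M$ according to $\lfloor\Phi(\cdot)/\delta\rfloor$, and add the largest member of each group to $\Gamma$.

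Fix $v>M$ and $a=v^\uparrow$, so that $\Phi(v)\le\Phi(a)+\delta$. We may assume $k\ge1$. Let $P(x)$ be the maximum of $s(S,x)$ over sets $S$ of at most $m$ boxes outside $X$ that can be opened in rounds $|X|+1,|X|+2,\dots$

*Step 1: comparing $Z_k$ with $P$.* By (2), $\sum_{i\in S}\Pr[y_i>M-2]\le\delta$ for feasible $S$. Summing (5) and using (1),
$$Z_k(X,v,m)\le P(v-2)\le P(v)+2\delta.$$
In the other direction, take a set attaining $P(a)$. Open its boxes with $s_i(a)>0$ in order, and accept the first value above $a$. If there is none, accept the held offer. Each of these boxes is reached with probability at least $1-\delta$. By the equality case of (1),
$$Z_k(X,a,m)\ge(1-\delta)P(a)\ge P(a)-\delta.$$

*Step 2: $P(v)\le P(a)+3\delta$.* Let the schedule $S$ attain $P(v)$. Let $U$ attain $\Phi(a)$, and split it into $1/\delta$ disjoint legal schedules. Since $X\cup S$ is feasible, (2) shows that one of them, $B$, has $s(B\cap(X\cup S),a)\le\delta$.

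Let $Y$ be the set of boxes that $B$ schedules in the rounds occupied by $S\setminus U$. Replacing $Y$ by $S\setminus U$ in $B$ gives a legal schedule. Hence
$$\Phi(v)\ge\Phi(a)-s(Y,a)+s(S\setminus U,v),$$
and so $s(S\setminus U,v)\le s(Y,a)+\delta$.

Also $s(U,v)\le\Phi(v)\le s(U,a)+\delta$. Since $s_i(v)\ge s_i(a)$ for every $i$, it follows that $s(S\cap U,v)\le s(S\cap U,a)+\delta$.

The set $(S\cap U)\cup(Y\setminus(X\cup S))$ avoids $X$ and can be opened within the rounds of $S$. Its value under $s(\cdot,a)$ is at least $s(S,v)-3\delta$. This proves Step 2, and the two steps give the lemma. ∎

A *type* is an element of $\mathcal T=\Gamma\times\Lambda$.

## 5. Templates

Put
$$J=2(|\mathcal T|+1)/\delta,\qquad h=K(2J+1),\qquad \eta=\delta/h,\qquad \mathcal L=\{\lceil(1+\eta)^j\rceil:j\ge0\}\cap[n].$$

A *mode* $\mu$ for box $i$ is a promise to open it by round $d_i-\mu$. In model P the set of modes is $\mathcal M=\Lambda$, and mode $\mu$ guarantees the offers
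$$\widetilde O(i,\mu)=\{(\varphi_i(\lambda),\lambda):\lambda\in\Lambda,\ \lambda\le\mu,\ \varphi_i(\lambda)>0\}.$$
In model R, $\mathcal M=\{0\}$ and $\widetilde O(i,0)=\{(v_i,\infty)\}$.

A *template* for an initial offer is a rooted tree of height at most $h$ with the following data.

- Each node $\beta$ has a nominal value $a_\beta\in\Gamma$ and a label $z_\beta\in\eta\mathbb Z\cap[-2,2]$. Leaves have $z_\beta\le0$.
- Each internal node has a length $\ell_\beta\in\mathcal L$, a *default child* $\beta^0$ with the same nominal value, and one child $\beta^\tau$ for each type $\tau$.
- For $\tau=(a,m)$, the child $\beta^\tau$ has nominal value $a$, and the lengths along the path of default children starting at $\beta^\tau$ sum to at most $m$. The root satisfies the same conditions for the initial offer.
- Each internal node has a threshold $\theta_\beta$. Either $\theta_\beta=z_\beta$, or else $\ell_\beta=1$ and $\theta_\beta=z_{\beta^0}$.

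Let $t_\beta$ be the total length of the proper ancestors of $\beta$. The random *score* and the *gain* of box $i$ in mode $\mu$ at $\beta$ are
$$N(i,\beta,\mu)=\max_{(v,\lambda)\in\widetilde O(i,\mu)}\big(v+z_{\beta^{(v^\uparrow,\lambda)}}\big),\qquad g(i,\beta,\mu)=\mathbb E\big(N(i,\beta,\mu)-a_\beta-\theta_\beta\big)^+-c_i.$$

A *filling* places pairs $(i,\mu)$ of positive gain at each internal node $\beta$. They occupy distinct rounds $t\in(t_\beta,t_\beta+\ell_\beta]$ with $t\le d_i-\mu$. No box may appear twice along a root-to-leaf path. The filling has *defect* $\xi\ge0$ if, at every internal node,
$$\sum_{(i,\mu)\text{ at }\beta}g(i,\beta,\mu)\ge z_\beta-z_{\beta^0}-\xi.\tag{6}$$

**Lemma 8 (soundness).** A filling with defect $\xi$ gives a policy of utility at least $a_{\rm root}+z_{\rm root}-h\xi$.

*Proof.* At an internal node $\beta$, open its boxes in order, skipping empty rounds. As soon as a score exceeds $a_\beta+\theta_\beta$, switch to the offer attaining it and move to the corresponding child. If this never happens, move to $\beta^0$. At a leaf, accept the held offer.

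No box is opened later than its assigned round, so the deadlines are met and the promised offers exist. The condition on default paths ensures that the held offer does not expire.

We claim that on entering a node $\beta$ of height $j$ with a held value $v\le a_\beta$, the continuation utility is at least $v+z_\beta-j\xi$. This is clear at leaves.

At an internal node, let $g_i$ be the gain of its box $i$, and let $\rho_i$ be the probability of reaching that box. Let $\rho\le\rho_i$ be the probability of no switch. By induction, the continuation utility plus $(j-1)\xi$ is at least
$$\sum_i\rho_ig_i+(1-\rho)(a_\beta+\theta_\beta)+\rho(v+z_{\beta^0})\ \ge\ v+\sum_i\rho_ig_i+(1-\rho)\theta_\beta+\rho z_{\beta^0}.$$
If $\theta_\beta=z_\beta$, use $\rho_i\ge\rho$ and (6). Otherwise $\theta_\beta=z_{\beta^0}$ and the node has at most one box, so use $\rho_i=1$ and (6). In both cases the right side is at least $v+z_\beta-\xi$. ∎

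**Lemma 9 (completeness).** Every initial offer $o$ has a template with $z_{\rm root}\ge Z_K(\emptyset,o)-\varepsilon-\eta$ that admits a filling with defect $2\eta$.

*Proof.* We first allow arbitrary positive integer lengths and obtain defect $\eta$. Write $[x]$ for $x$ rounded down to a multiple of $\eta$.

By induction on $k\le K$, we build a filled tree for every feasible $X$ and type $(a,m)$. It avoids $X$, starts after round $|X|$, has height at most $k(2J+1)$, and has root label $[Z_k(X,a,m)-10k\delta]$. For $k=0$ it is a leaf.

For $k\ge1$, take the plan for $(X,a,m)$. Consider the $|\mathcal T|+1$ sequences
$$(\zeta_j)_{j=0}^L\qquad\text{and}\qquad(Z_{k-1}(X_j,\tau))_{j=0}^L\quad(\tau\in\mathcal T).$$
Each is nonincreasing and lies in $[0,2]$. Call step $j$ a *jump* if $\lfloor\,\cdot\,/\delta\rfloor$ changes between indices $j-1$ and $j$ in some sequence. There are at most $J$ jumps. Make each jump a block by itself, and make each maximal run of other steps a block. This gives at most $2J+1$ blocks.

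The blocks form a default path of nodes with nominal value $a$, ending in a leaf labelled $[-10k\delta]$. The node $\beta$ for steps $p+1,\dots,q$ is defined as follows.

- Its length is $q-p$ and its label is $[\zeta_p-10k\delta]$.
- Its threshold is $z_{\beta^0}$ if the block is a jump, and $z_\beta$ otherwise.
- Its child $\beta^\tau$ is the tree already built for $k-1$, $X_q$ and $\tau$.
- Box $i_j$ is placed in round $|X_j|$, with the largest mode $\mu_j\le d_{i_j}-|X_j|$.

For both kinds of block, every $j$ with $p<j\le q$ and every type $\tau$ satisfy
$$\theta_\beta\le\zeta_j-10k\delta+\delta,\qquad Z_{k-1}(X_j,\tau)\le Z_{k-1}(X_q,\tau)+\delta.\tag{7}$$

Take any $(v,\lambda)\in O(i_j,|X_j|)$. In model P, put $\lambda'=\lambda^\downarrow$ and $v'=\varphi_{i_j}(\lambda')\ge v$. In model R, put $(v',\lambda')=(v,\lambda)$. Then $(v',\lambda')\in\widetilde O(i_j,\mu_j)$. With $\tau=((v')^\uparrow,\lambda')$, Lemmas 6 and 7 and (7) give
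$$V_{k-1}(X_j,v,\lambda)\le v'+Z_{k-1}(X_j,\tau)+7\delta\le v'+z_{\beta^\tau}+10(k-1)\delta+9\delta.$$
Hence $N(i_j,\beta,\mu_j)\ge N_j-10k\delta+\delta$ for every outcome.

Combining this with (7) and (5) yields $g(i_j,\beta,\mu_j)\ge\zeta_{j-1}-\zeta_j\ge0$. So the gains at $\beta$ sum to at least $\zeta_p-\zeta_q\ge z_\beta-z_{\beta^0}-\eta$. This completes the induction.

It remains to bring the lengths into $\mathcal L$. A node of length $\ell>1$ is not a jump, so it has $z_\beta-z_{\beta^0}\le1$. Choose $\ell'\in\mathcal L$ with $\ell/(1+\eta)\le\ell'\le\ell$, and keep the $\ell'$ pairs of largest gain. This raises the defect to at most $2\eta$. Closing the gaps only moves boxes earlier, and gains do not depend on lengths. Finally, discard the pairs of gain zero. ∎

## 6. Filling a template

**Lemma 10.** If a template has a filling with defect $2\eta$, then one with defect $3\eta$ can be found in time $f(\varepsilon)\cdot\mathrm{poly}(\text{input length})$.

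*Proof.* Let $b$ be the number of nodes, which is bounded in terms of $\varepsilon$. Put $D=b(|\mathcal M|+1)$, and let $\sigma$ be the largest reciprocal of an integer satisfying
$$(16b+D+D|\mathcal M|)\sigma\le\eta.$$
The targets $\Delta_\beta=z_\beta-z_{\beta^0}-2\eta$ are at most 4, so we may clip all gains to $[0,4]$. We allow zero gains for now and discard those pairs at the end.

A *use* is a triple $(i,\beta,\mu)$. Its *due date* is $\min(d_i-\mu-t_\beta,\ \ell_\beta)$. A set of uses at $\beta$ can be given legal rounds exactly when
$$\text{for each }x\in\{0,\dots,n\},\text{ at most }x\text{ of them have due date at most }x.\tag{8}$$
A *configuration* for a box is a set of its uses at distinct, pairwise incomparable nodes. Each box has boundedly many configurations. A use is *large* if its gain exceeds $\sigma$.

**Step 1: confining the large uses.** Classify the boxes by their vectors of gains, rounded down to multiples of $\sigma^2$. From each class take the $16b/\sigma^2$ boxes with the latest deadlines, or all of them if there are fewer. These boxes form the *kernel*, whose size is bounded in terms of $\varepsilon$.

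Take an inclusion-minimal filling that meets the targets. Its gain at each node is at most 8. So at most $8b/\sigma$ boxes have a large use, and at most $8b/\sigma^2$ boxes have total gain above $\sigma^2$.

Each non-kernel box with a large use can therefore be given its own substitute: a kernel box of the same class, with no earlier deadline and with total gain at most $\sigma^2$. Erase the substitute's uses, and transfer to it all the uses of the original box. Each substitution preserves (8) and costs each node at most $2\sigma^2$.

So some filling has gain at least $\Delta_\beta-16b\sigma$ at each node and has large uses only in the kernel.

**Step 2: a linear program.** Enumerate the configurations of the kernel boxes. For each choice, seek for every other box a probability distribution over its configurations without large uses. Require (8) and the targets $\Delta_\beta-16b\sigma$ to hold in expectation, counting the kernel's uses as well. This is a linear program, and by Step 1 it is feasible for some choice.

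**Step 3: rounding.** Give each non-kernel configuration a vector in $[0,1]^D$. It has one coordinate indicating each pair $(\beta,\mu)$, and one for the gain at each $\beta$ divided by $\sigma$.

Process the non-kernel boxes in order of deadline, maintaining a set of *active* boxes. Add the next box to this set. Then move to a vertex of the polytope of distributions for the active boxes that have the same total expected vector.

With $p$ active boxes, this polytope is defined by nonnegativity and $p+D$ equations. A vertex has at most $p+D$ positive coordinates, so at most $D$ boxes remain fractional. Fix the other boxes and remove them from the active set. At the end, fix the remaining boxes to any configurations in their supports.

When a prefix of the order has just been processed, its total vector equals its total in the LP solution. At most $D$ of its boxes change afterwards. So in the end, every prefix has error at most $D$ in every coordinate.

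In particular, each node loses at most $D\sigma$ in gain. For fixed $\beta$, $\mu$ and $x$, the boxes with due date at most $x$ form a prefix. So each constraint (8) is exceeded by at most $D|\mathcal M|$.

**Step 4: repair.** At each node, delete the $D|\mathcal M|$ non-kernel uses with the earliest due dates, or all of them if there are fewer. For each $x$, either the count in (8) falls by $D|\mathcal M|$, or only kernel uses remain in it. The kernel uses alone satisfy (8), because the LP was feasible. So (8) now holds.

The total loss at each node is at most $(16b+D+D|\mathcal M|)\sigma\le\eta$. ∎

**Proof of Theorem 1.** Apply Lemma 5, compute the grids, and enumerate all templates for all initial offers. Apart from the lengths, there are boundedly many choices. For a tree with $b$ nodes there are at most $|\mathcal L|^b$ choices of lengths. Since $|\mathcal L|=O(1+\eta^{-1}\ln n)$ and $(\ln n)^b\le b!\,n$, the number of templates is at most $f(\varepsilon)\,n$.

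Run the algorithm of Lemma 10 on each template. Among those for which it returns a filling with defect $3\eta$, choose one maximizing $a_{\rm root}+z_{\rm root}$. By Lemmas 5(a), 8 and 9, the resulting policy has utility at least
$$\mathrm{OPT}-3\varepsilon-(\varepsilon+\eta)-3h\eta\ \ge\ \mathrm{OPT}-5\varepsilon.$$
Lemma 5(b) converts it to a policy for the original instance with utility at least $\mathrm{OPT}-10\varepsilon\ge(1-10\varepsilon)\mathrm{OPT}$.

The same bounds show that $a_{\rm root}+z_{\rm root}$ is within $10\varepsilon$ of OPT. Rescaling $\varepsilon$ completes the proof. ∎

## 7. Hardness

Both reductions use one gadget. Let $\omega$ and $\omega'$ be positive integers. Splitting a probability mass $2\gamma$ at $2\omega$ equally between $2\omega-1$ and $2\omega+1$ raises $\mathbb E(v-2\omega')^+$ by $\gamma$ if $\omega'=\omega$, and leaves it unchanged otherwise.

For a graph with independence number $\alpha$, let $e(S)$ be the number of edges inside a vertex set $S$. Deleting one endpoint of each such edge shows that
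$$\max_S\big(|S|-e(S)\big)=\alpha.\tag{9}$$

### Proof of Theorem 2

Take a graph with $N$ vertices and $M\ge1$ edges, numbered $1,\dots,M$. Put
$$p=\frac1{240N^2M^3},\qquad\gamma=Mp^2,\qquad T=2M+2.$$
There are $N+1$ boxes, all with cost 0 and deadline $N$. One box, $B$, is uniform on $\{2,4,\dots,2M\}$. Each vertex $i$ has a box with the following masses:

- for each edge $\omega$ containing $i$, mass $2\gamma$ at $2\omega$;
- for each edge $\omega$ not containing $i$, mass $\gamma$ at each of $2\omega\pm1$;
- mass $p$ at each of $T$ and $T+1$;
- the remaining mass $q=1-2p-2M\gamma\ge1-3p$ at 0.

By the gadget,
$$\mathbb E(v_i-2\omega)^+=b_\omega+\gamma\,\mathbf 1[i\notin\omega],$$
where $b_\omega$ does not depend on $i$. Put $R_0=q^{N-1}\frac1M\sum_\omega b_\omega$, and note that $R_0\le3p(T+1)\le1/16$.

We may assume that a policy is deterministic, omits exactly one box, and accepts the best value seen. Its *regret* is the expected maximum of all $N+1$ values minus its utility. We claim that the least regret $R$ satisfies
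$$\big|R-R_0-p^2(N-1-\alpha)\big|\le p^2/4.\tag{10}$$

**Upper bound.** Open a maximum independent set $S$. If a value at least $T$ appears, omit $B$, which incurs no regret. Otherwise open $B$. On seeing $2\omega$, omit an endpoint $j\notin S$ of edge $\omega$. Regret can then arise in only three ways.

1. Box $j$ is the only nonzero vertex box. This contributes $R_0$.
2. We have $v_j=T+1$ and $v_i=T$ for some $i\notin S\cup\{j\}$. This contributes at most $p^2(N-1-\alpha)$.
3. Box $j$ and another vertex box are both nonzero, and one of the two is below $T$. This contributes at most $(T+1)\cdot2N\cdot2M\gamma\cdot3p\le60NM^3p^3\le p^2/4$.

**Lower bound.** Run a given policy with all vertex boxes equal to zero. If it omits $B$, its regret is at least $2q^N\ge1$, which is more than enough. Otherwise, let $S$ be the set of vertices it opens before $B$. Let $j(\omega)\notin S$ be the vertex it omits when $B=2\omega$. We count the regret on two disjoint families of outcomes.

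First, suppose $B=2\omega$ and $j(\omega)$ is the only nonzero vertex box. The policy still omits $j(\omega)$. If edge $\omega$ lies inside $S$, then $j(\omega)\notin\omega$. So these outcomes contribute at least $R_0+q^{N-1}p^2e(S)$.

Second, fix $\omega$ and $i\notin S\cup\{j(\omega)\}$. Suppose $B=2\omega$, $v_i=T$, and all other values are zero. The policy opens $B$ and later $i$, so it omits some vertex $j\ne i$. Changing $v_j$ to $T+1$ does not change the run, and it creates regret 1. The resulting outcomes are distinct for distinct pairs $(\omega,i)$. Together they contribute $q^{N-2}p^2(N-1-|S|)$.

So the regret is at least
$$R_0+q^Np^2\big(N-1-|S|+e(S)\big).\tag{11}$$
Since $(1-q^N)N\le3pN^2\le1/4$, the bound (11) and identity (9) complete the proof of (10).

**Consequences.** Both $R_0$ and the expected maximum are computable exactly in polynomial time. By (10), any estimate of OPT with error below $p^2/4$ determines $\alpha$. All numerators and denominators in the instance are polynomially bounded, and $\mathrm{OPT}\le T+1$. This proves strong NP-hardness and excludes an FPTAS for the value.

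By (10) and (11), a deterministic policy that does not produce a set $S$ with $|S|-e(S)=\alpha$ is at least $p^2/2$ below the optimum. So a randomized policy within $p^2/4$ of the optimum, run on the all-zero outcome, yields a maximum independent set with probability at least $1/2$. This excludes an FPTAS for the policy unless RP = NP.

With a common deadline the two deferred rules coincide, so these conclusions hold for both. ∎

### Proof of Theorem 3

There is a constant $c>1$ such that approximating $\alpha$ within a factor $c$ in cubic graphs is NP-hard [AK]. Take a cubic graph on $N$ vertices, so that $\alpha\ge N/4$. By Vizing's theorem we can find a proper edge colouring $\chi$ with colours $1,\dots,4$ in polynomial time. Let $\gamma=\rho/N$ for a small constant $\rho>0$.

The *standard* distribution puts mass $\gamma$ on each of $2\omega\pm1$ for each $\omega\in[4]$, and the remaining mass on 0. The *$\omega$-deficient* distribution is the same, except that the two masses for $\omega$ are moved to $2\omega$.

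There is one round for each vertex, then one round for a box $B$, then one round for each edge. All boxes are free.

- Box $B$ is uniform on $\{2,4,6,8\}$ and can be opened only in its own round.
- Each vertex has a standard box. It can be opened in the round of that vertex or of any incident edge.
- Each vertex round has a private 1-deficient box.
- The round of edge $e$ has a private $\chi(e)$-deficient box.

We may assume that a policy is deterministic and opens a box in every round. Let $O_\omega$ be the set of boxes other than $B$ that it opens when $B=2\omega$ and all other values are zero.

If exactly one box $i\neq B$ is nonzero, the policy opens it exactly when $i\in O_\omega$. Two or more such boxes are nonzero with probability $O(\rho^2)$, and all values are at most 9. So the utility is
$$5+\frac14\sum_{\omega=1}^4\sum_{i\in O_\omega}\mathbb E(v_i-2\omega)^+\pm O(\rho^2).$$
By the gadget, this equals $A-\frac\gamma4\sum_\omega n_\omega\pm O(\rho^2)$. Here $n_\omega$ counts the $\omega$-deficient boxes in $O_\omega$, and $A$ is an explicit number that does not depend on the policy.

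Let $S$ be the set of vertices whose boxes are opened before $B$ on these runs. The vertex rounds contribute $N-|S|$ to $\sum_\omega n_\omega$. Each edge $e$ inside $S$ contributes 1 to $n_{\chi(e)}$. The other edges need not contribute: each colour class is a matching, so after seeing $B=2\omega$ the policy can open an unused endpoint for every such edge of colour $\omega$. By (9),
$$\mathrm{OPT}=A-\frac\rho4\Big(1-\frac\alpha N\Big)\pm O(\rho^2).$$
An estimate of OPT with relative error $\rho^2$ therefore gives $\alpha/N$ with additive error $O(\rho)$. For small enough $\rho$, this approximates $\alpha$ within the factor $c$. ∎
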